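\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Mf}{\mathcal{M}^f}
\newcommand{\Mfa}{\mathcal{M}^f_\alpha}
\newcommand{\PP}{\textbf{(P)}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the thermodynamic multifractal formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

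\begin{document}

\begin{abstract}
Climenhaga showed that, for any continuous map of finite entropy on a compact metric space, the pressure function bounds the $u$-dimension spectrum of a ratio of Birkhoff sums, and that an equilibrium state attains this bound when the pressure is differentiable at one specified point. We prove both statements in their full generality, directly from the definitions. The upper bound comes from selecting balls out of a sequence of covers, and the lower bound from using a cover as a code for orbits. For an ergodic equilibrium state, Birkhoff's theorem is the only result of ergodic theory that is needed beyond the first properties of the entropy of a partition. We also give a short proof of the accompanying conditional variational principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and basic concepts}

The long-term behaviour of Birkhoff sums divides the phase space of a dynamical system into level sets, and multifractal analysis asks how large these sets are. In the framework of Barreira and Saussol~\cite{BS01}, two continuous functions $\ph,\psi$ determine the set $K_\alpha$ where $S_n\ph/S_n\psi\to\alpha$, and a third function $u$ determines the dimension $\dim_u$ by which it is measured. The choice $u=1$ gives topological entropy, while $u=\log\|Df\|$ gives Hausdorff dimension on a conformal repeller.

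The topological pressure supplies a candidate $\SSS(\alpha)$ for this dimension. The main result of Climenhaga~\cite[\S2.2]{Cli14} has two halves, both concerning the part $\hat K_\alpha$ of $K_\alpha$ where $\psi$ and $u$ are asymptotically positive. The first says that $\dim_u\hat K_\alpha\leq\SSS(\alpha)$ always. The second says that equality holds, and is realised by an invariant measure, if a certain potential has a suitable equilibrium state and the pressure is differentiable there. Neither half assumes hyperbolicity, specification, upper semi-continuity of entropy, or pointwise positivity of $\psi$ and $u$. Our aim is to give a simpler proof at this level of generality.

\subsection{Description of approach}

The proof in~\cite{Cli14} passes from the pressure of the whole space to the pressure of non-compact subsets, and from there to dimension by a non-uniform Bowen equation. It also relies on Bowen's theorems about the entropy of generic points and of sets of full measure, and on the variational principle. We use none of these, and argue as follows.

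\subsubsection{The upper bound}
A potential of non-positive pressure provides covers of the space at all scales, with summable weights. Keep each ball that, once its centre is moved into the level set, costs no more in the definition of $\dim_u$ than it did in the definition of pressure. Every point of the level set lies in a ball that is kept, and this is the whole proof. The scale at which a point is caught may depend on the point, so there is no need to split the level set into pieces with uniform estimates.

\subsubsection{The lower bound}
Given a cover by Bowen balls, describe an orbit by naming a ball that contains the current point, jumping ahead by the order of that ball, and repeating. Jensen's inequality bounds the entropy of this description in terms of the weights of the balls. The covers that define pressure and those that define $\dim_u$ have the same form, so this one estimate gives the lower bounds we need for both.

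It remains to see that the equilibrium state lives on the level set. By the definition of $\SSS(\alpha)$, the pressure is positive on a half-plane of parameters and vanishes at the relevant boundary point. Its gradient there is therefore normal to the boundary, which is exactly the required condition.

\subsection{Outline of the paper}
Section~\ref{sec:results} contains the definitions and statements. Section~\ref{sec:history} compares the argument with earlier ones and records the origin of its ingredients. Section~\ref{sec:examples} gives two examples that explain the wording of the statements. The proofs are in Section~\ref{sec:pfs}, which depends only on Section~\ref{sec:results}.

\section{Definitions and results}\label{sec:results}

\subsection{Pressure and $u$-dimension}

Throughout, $f$ is a continuous self-map of a compact metric space $(X,d)$, and $\Mf(X)$ is its set of invariant Borel probability measures. For a bounded function $\phi$ we write $\|\phi\|=\sup|\phi|$ and
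\[
S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j,\qquad
\omega_\phi(\delta)=\sup\{|\phi(x)-\phi(y)| \mid d(x,y)<\delta\}.
\]
The Bowen ball $B(x,n,\delta)$ consists of all $y$ with $d(f^jx,f^jy)<\delta$ for $0\leq j<n$. Such $y$ satisfy $|S_n\phi(y)-S_n\phi(x)|\leq n\omega_\phi(\delta)$.

\begin{definition}
For $Z\subset X$, write $E\in\PPP(Z,N,\delta)$ if $E$ is a finite or countable set of pairs $(x,n)$, with $x\in Z$ and $n\geq N$, whose balls $B(x,n,\delta)$ cover $Z$. Its \emph{weight} with respect to $\phi\in C(X)$ is
\[
W(E,\phi)=\sum_{(x,n)\in E}e^{S_n\phi(x)}.
\]
Call $Z$ \emph{$(\phi,\delta)$-null} if $\inf\{W(E,\phi)\mid E\in\PPP(Z,N,\delta)\}=0$ for every $N\geq1$. The \emph{pressure} of $\phi$ and, for $u\in C(X)$, the \emph{$u$-dimension} of $Z$ are
\begin{align*}
P(\phi)&=\sup_{\delta>0}\,\inf\{s\in\RR\mid X\text{ is $(\phi-s,\delta)$-null}\},\\
\dim_uZ&=\sup_{\delta>0}\,\inf\{s\in\RR\mid Z\text{ is $(-su,\delta)$-null}\}.
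\end{align*}
For a probability measure $\nu$, put $\dim_u\nu=\inf\{\dim_uZ\mid\nu(Z)=1\}$.
\end{definition}

These are the definitions of~\cite[\S2.1]{Cli14}. The limits in $N$ and $\delta$ taken there are monotone, which allows us to write them as above. Note that $\dim_u\emptyset=-\infty$. Since $W(E,\phi-s)$ decreases with $s$,
\begin{equation}\label{eqn:null}
s>P(\phi)\quad\Longrightarrow\quad X\text{ is $(\phi-s,\delta)$-null for every }\delta>0.
\end{equation}
An \emph{equilibrium state} for $\phi$ is a measure $\nu\in\Mf(X)$ with $h_\nu(f)+\int\phi\,d\nu=P(\phi)$.

As in~\cite{Cli14}, the topological entropy $P(0)$ is assumed finite, so that $P$ is finite everywhere. That paper also imposes the following condition on $u$. We need it only in Theorem~\ref{thm:cvp}.
\begin{description}
\item[(P)] For each $\delta>0$, one can choose $E_N\in\PPP(X,N,\delta)$, $N\geq1$, so that $\inf_{(x,n)\in E_N}S_nu(x)\to+\infty$.
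\end{description}

\subsection{Mixed spectra and main results}

Fix $\ph,\psi,u\in C(X)$ and $\alpha\in\RR$, and abbreviate $g=\ph-\alpha\psi$. Let $\hat K_\alpha$ be the set of points $x$ satisfying\footnote{In~\cite[\S2.2]{Cli14} the last condition is printed with $\log S_nu$ in place of $S_nu$, which no point could satisfy. We use the condition that appears in the proofs there and in~\cite{Cli13}.}
\[
\lim_{n\to\infty}\frac{S_n\ph(x)}{S_n\psi(x)}=\alpha,\qquad
\liminf_{n\to\infty}S_n\psi(x)>0,\qquad
\liminf_{n\to\infty}\frac1nS_nu(x)>0,
\]
and let $\hat\FFF(\alpha)=\dim_u\hat K_\alpha$. The predicted value $\SSS(\alpha)\in[-\infty,\infty]$ is defined by
\begin{equation}\label{eqn:S}
\begin{gathered}
R_\alpha(q,t)=P(qg-tu),\qquad T_\alpha(q)=\inf\{t\in\RR\mid R_\alpha(q,t)\leq0\},\\
\SSS(\alpha)=\inf_{q\in\RR}T_\alpha(q).
\end{gathered}
\end{equation}
The next two theorems are the main result of~\cite{Cli14}.

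\begin{thma}\label{thm:upper}
For every $\alpha\in\RR$ we have $\hat\FFF(\alpha)\leq\SSS(\alpha)$. If $\SSS(\alpha)<0$, and in particular if $\SSS(\alpha)=-\infty$, then $\hat K_\alpha$ is empty.
\end{thma}

By a \emph{full measure} at $\alpha$ we mean an ergodic $\nu\in\Mf(X)$ with $\nu(\hat K_\alpha)=1$ and $\dim_u\nu=\SSS(\alpha)$.

\begin{thma}\label{thm:full}
Let $q_0,t_0\in\RR$ satisfy $t_0=T_\alpha(q_0)=\SSS(\alpha)$. Assume that
\begin{enumerate}
\item $q_0g-t_0u$ has an equilibrium state $\nu$ with $\int\psi\,d\nu>0$ and $\int u\,d\nu>0$;
\item $R_\alpha$ is differentiable at $(q_0,t_0)$.
\end{enumerate}
Then $\hat\FFF(\alpha)=\SSS(\alpha)$. If $\nu$ is ergodic, it is a full measure at $\alpha$. Otherwise, its ergodic components include a positive-measure set of full measures.
\end{thma}

\begin{remark}
The proof in~\cite{Cli14} takes $\nu$ to be ergodic, although the statement there does not say so. Example~\ref{eg:ergodic} shows that this is needed for $\nu$ itself to be carried by $\hat K_\alpha$. The last sentence of Theorem~\ref{thm:full} covers the remaining case, and only this case uses the ergodic decomposition.
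\end{remark}

\subsection{Conditional variational principle}

We also treat the companion result of~\cite[\S2.3]{Cli14}, which expresses $\SSS(\alpha)$ through invariant measures. Put
\begin{align*}
\KKK(\alpha)&=\left\{\textstyle\int g\,d\mu\mid\mu\in\Mf(X)\right\},\\
\Mfa(X)&=\left\{\mu\in\Mf(X)\mid\textstyle\int g\,d\mu=0,\ \int u\,d\mu>0\right\}.
\end{align*}

\begin{thma}\label{thm:cvp}
Assume that $u$ satisfies \PP\ and that $0\in\inter\KKK(\alpha)$. Then $\SSS(\alpha)=T_\alpha(q)$ for some $q\in\RR$. Moreover, unless $\int u\,d\mu=0$ for every $\mu\in\Mf(X)$,
\begin{equation}\label{eqn:cvp}
\SSS(\alpha)=\sup_{\mu\in\Mfa(X)}\frac{h_\mu(f)}{\int u\,d\mu}.
\end{equation}
\end{thma}

The degenerate case is not excluded in~\cite{Cli14}, but Example~\ref{eg:degenerate} shows that~\eqref{eqn:cvp} can fail there. We do not revisit the further results of that paper for $u=\psi$, or its applications.

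\section{History and comparison with known proofs}\label{sec:history}

\subsection{Earlier proofs}

Entropy for non-compact sets is due to Bowen~\cite{Bow73}, pressure for such sets to Pesin and Pitskel'~\cite{PP84}, and $u$-dimension to Barreira and Schmeling~\cite{BS00}. Barreira and Saussol~\cite{BS01} established the formalism for $\psi,u>0$ and upper semi-continuous entropy, with the pressure differentiable on the span of $\ph,\psi,u$. Like theirs and Climenhaga's, our argument obtains the full measure as an equilibrium state.

In~\cite{Cli14}, Theorem~\ref{thm:upper} rests on a perturbation estimate for the pressure of subsets (Lemma~5.1 there, imported from~\cite{Cli11}) and on Bowen's equation (Proposition~2.2), whose proof uses an exhaustion and countable stability. Section~\ref{sec:pfupper} replaces this entire chain. Theorem~\ref{thm:full} rests in addition on the dimension formula for ergodic measures (Proposition~2.3), deduced from two theorems of~\cite{Bow73}, and on the variational principle. Lemma~\ref{lem:code} replaces these. Finally, the proof there differentiates the implicitly defined function $T_\alpha$, whose regularity plays no role here.

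The sequel~\cite{Cli13} studies the pressure of simultaneous level sets, and again reaches $\dim_u$ through Bowen's equation. Dinowitz~\cite{Din26} has recently proved that equation pointwise and without \PP, using Kolmogorov complexity relative to oracles and point-to-set principles. For the lower bound, the usual alternative to quoting~\cite{Bow73} is a mass distribution argument based on the Brin--Katok formula~\cite{BK83}, which in turn depends on the Shannon--McMillan--Breiman theorem. Neither is needed below.

\subsection{Origin of the ingredients}

Describing a null set by a summable sequence of covers is classical. For Bowen balls it appears in the null covers of Galatolo, Hoyrup and Rojas~\cite{GHR10} and of~\cite{Din26}. The latter paper, which also compares weights one point at a time, is the closest precedent for Section~\ref{sec:pfupper}.

The two inequalities that we draw from Lemma~\ref{lem:code} are known, and its proof combines familiar devices. Compact cores of partition elements come from Misiurewicz's proof of the variational principle~\cite{Mis76}. Concatenating the members of a cover of small weight is how~\cite{Bow73,PP84} compare their definitions with the classical ones. Cutting an orbit into blocks, with single steps on a small bad set, follows Katznelson and Weiss~\cite{KW82}. The use of Jensen's inequality is that of Shannon's noiseless coding theorem.

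That equilibrium states give tangents to the pressure is standard~\cite{Rue78} and is also used in~\cite{Cli14}. The proof of Theorem~\ref{thm:cvp} is the supporting-line argument of convex duality~\cite{Roc70}. A higher-dimensional form of the identity it yields for fixed $t$ appears in~\cite{Cli13}.

\section{Examples}\label{sec:examples}

\begin{example}[A non-ergodic equilibrium state]\label{eg:ergodic}
Let $f$ be the identity on $\{a,b\}$, with $\ph=0$, $u=1$, $\psi(a)=3$, $\psi(b)=-1$ and $\alpha=0$. Then $R_0(q,t)=-t$, and $\nu=\frac12(\delta_a+\delta_b)$ satisfies the hypotheses of Theorem~\ref{thm:full} with $q_0=t_0=0$. However, $\hat K_0=\{a\}$ has measure $\frac12$. The full measure is the component $\delta_a$.
\end{example}

\begin{example}[Condition \PP\ with vanishing integrals]\label{eg:degenerate}
Consider the rotation of $\RR/\mathbb{Z}$ by an irrational $\theta$. Choose integers $0<m_1<m_2<\cdots$ with $|e^{2\pi im_k\theta}-1|<4^{-k}$, and put $v(y)=\sum_k2^{-k}\cos(2\pi m_ky)$. No continuous $b$ solves $v(y)=b(y+\theta)-b(y)$, since its Fourier coefficients would be unbounded. By the Gottschalk--Hedlund theorem~\cite{GH55}, the sequence $S_nv(0)$ is therefore unbounded. After changing the sign of $v$ if necessary, $\sup_nS_nv=+\infty$ at every point of the dense forward orbit of $0$.

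Let $f$ be the product of this rotation with the shift on $\{-1,1\}^{\NN}$, in the maximum metric, and let $u(y,z)=v(y)$. Given $\delta$ and $N$, each $(y,z)$ lies in a ball $B((y',z),n,\delta)$ with $n\geq N$ and $S_nv(y')\geq N$. Compactness gives \PP. On the other hand, the rotation is uniquely ergodic, so $\int u\,d\mu=0$ for every invariant $\mu$.

Take $\ph(y,z)=z_1$, $\psi=1$ and $\alpha=0$. Then $\KKK(0)=[-1,1]$. The product of Lebesgue measure with the uniform Bernoulli measure shows that $R_0\geq\log2$ everywhere. Hence $\SSS(0)=+\infty$, whereas the supremum in~\eqref{eqn:cvp} is over the empty set.
\end{example}

\section{Proofs}\label{sec:pfs}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:pfupper}

Suppose that $\phi=qg-tu$ has $P(\phi)\leq0$, and let $s>t$. We show that $\hat K_\alpha$ is $(-su,\delta)$-null for every $\delta>0$. Such $q,t$ exist for every $s>\SSS(\alpha)$, so this gives $\hat\FFF(\alpha)\leq\SSS(\alpha)$. When $\SSS(\alpha)<0$ we may take $s=0$, and only the empty set is $(0,\delta)$-null.

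By~\eqref{eqn:null}, for each $k\geq1$ there is $E_k\in\PPP(X,k,1/k)$ with
\[
\sum_{(x,n)\in E_k}e^{S_n\phi(x)-n/k}\leq2^{-k}.
\]
Fix $N\geq2/\delta$. For each $k\geq N$ and $(x,n)\in E_k$, choose, if there is one, a point $y\in\hat K_\alpha\cap B(x,n,1/k)$ with
\begin{equation}\label{eqn:keep}
-sS_nu(y)\leq S_n\phi(x)-n/k.
\end{equation}
Note that then $B(x,n,1/k)\subset B(y,n,\delta)$. The set $E$ of all pairs $(y,n)$ so obtained has $W(E,-su)\leq2^{1-N}$. Since $N$ can be arbitrarily large, it suffices to check that the balls of $E$ cover $\hat K_\alpha$.

Let $z\in\hat K_\alpha$. Then $\frac1n|S_ng(z)|\leq\|\psi\|\,|S_n\ph(z)/S_n\psi(z)-\alpha|\to0$. As $\phi+su=qg+(s-t)u$ and $\liminf\frac1nS_nu(z)>0$, there are $c>0$ and $n_0$ such that
\[
-sS_nu(z)\leq S_n\phi(z)-cn\qquad\text{for all }n\geq n_0.
\]
Take $k\geq\max(N,n_0)$ with $\omega_\phi(1/k)+1/k\leq c$, and take $(x,n)\in E_k$ with $z\in B(x,n,1/k)$. Then $z$ satisfies~\eqref{eqn:keep}. Thus some $y$ was chosen for this pair, and $z\in B(y,n,\delta)$. \qed

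\subsection{Proof of Theorem~\ref{thm:full}}

For a finite Borel partition $\xi$ and $\nu\in\Mf(X)$, write $H(\xi)=-\sum_{A\in\xi}\nu(A)\log\nu(A)$ and $\xi^n=\bigvee_{j<n}f^{-j}\xi$. Recall that $H$ increases under refinement and is subadditive under joins, that $h_\nu(f,\xi)=\inf_n\frac1nH(\xi^n)$, and that $h_\nu(f)=\sup_\xi h_\nu(f,\xi)$; see~\cite[Chapter~4]{Wal82}.

\begin{lemma}\label{lem:code}
Let $\nu\in\Mf(X)$ and $h<h_\nu(f)$. Every sufficiently small $\delta>0$ has the following property: if $\phi\in C(X)$ and some set of full $\nu$-measure is $(\phi,\delta)$-null, then
\[
h+\int\phi\,d\nu\leq\omega_\phi(\delta).
\]
\end{lemma}

\begin{proof}
\emph{The scale.} Choose $\xi$ with $h_\nu(f,\xi)>h$. For $A\in\xi$ take compact $C_A\subset A$, and let $\zeta$ be the partition consisting of $\bigcup_AC_A$ and the sets $A\setminus C_A$. By regularity of $\nu$ we can arrange that $H(\zeta)<h_\nu(f,\xi)-h$. Let $\delta$ be so small that points of distinct sets $C_A$ are at least $2\delta$ apart. Then
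\begin{equation}\label{eqn:cells}
\text{points of one $\zeta$-cell at distance less than $2\delta$ lie in one $\xi$-cell.}
\end{equation}

\emph{The code.} Take a cover $E$ of the given set by Bowen balls of radius $\delta$, with $W(E,\phi)\leq\frac14$. Let $F\subset E$ be finite, and let $U$ be the union of its balls. Order the finite alphabet $F\sqcup\xi$, and give each letter $a$ a domain, a length and a weight:
\[
\begin{array}{c|ccc}
a & D(a) & \ell(a) & p(a)\\ \hline
(x,k)\in F & B(x,k,\delta) & k & \exp S_k\phi(x)\\
A\in\xi & A\setminus U & 1 & 1/(4\#\xi)
\end{array}
\]
The domains cover $X$, and the weights sum to at most $\frac12$. Extend $p$ multiplicatively to words. The non-empty words then have total weight at most $\sum_{j\geq1}2^{-j}=1$. Put
\[
\chi=\phi-\omega_\phi(\delta)-M\mathbf{1}_{X\setminus U},\qquad M=\|\phi\|+\log(4\#\xi),
\]
so that $S_{\ell(a)}\chi\leq\log p(a)$ on $D(a)$ for letters of both kinds.

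Fix $n\geq1$, and assign a word $w(y)$ to each $y\in X$ as follows. Starting from $j=0$, write down the first letter $a$ with $f^jy\in D(a)$, increase $j$ by $\ell(a)$, and repeat until $j\geq n$. The final $j$ exceeds $n$ by less than $L=\max_a\ell(a)$, so
\begin{equation}\label{eqn:cost}
S_n\chi(y)\leq\log p(w(y))+L\|\chi\|.
\end{equation}

\emph{Its entropy.} Let $\eta$ be the finite Borel partition of $X$ according to the value of $w$. If $w(y)=w(z)$, then at each time $j<n$ the points $f^jy$ and $f^jz$ either share a $\xi$-cell or are less than $2\delta$ apart. By~\eqref{eqn:cells}, $\eta\vee\zeta^n$ refines $\xi^n$, and hence
\[
H(\eta)\geq H(\xi^n)-nH(\zeta)\geq nh.
\]
On the other hand, summing over the words $v$ with $\nu_v:=\nu\{w=v\}>0$, Jensen's inequality gives
\[
H(\eta)+\int\log p(w(y))\,d\nu(y)=\sum_v\nu_v\log\frac{p(v)}{\nu_v}\leq\log\sum_vp(v)\leq0.
\]
Integrating~\eqref{eqn:cost}, we obtain $nh+n\int\chi\,d\nu\leq L\|\chi\|$. Dividing by $n$ and letting $n\to\infty$ yields
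\[
h+\int\phi\,d\nu\leq\omega_\phi(\delta)+M\nu(X\setminus U).
\]
The constant $M$ does not depend on $F$, so the last term tends to $0$ as $F$ increases to $E$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $\nu\in\Mf(X)$.
\begin{enumerate}
\item[(a)] $h_\nu(f)+\int\phi\,d\nu\leq P(\phi)$ for every $\phi\in C(X)$.
\item[(b)] If $\lambda=\int u\,d\nu>0$, then $\dim_u\nu\geq h_\nu(f)/\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By~\eqref{eqn:null}, the lemma applies to $\phi-s$ for each $s>P(\phi)$. Let $\delta\to0$, then $h\to h_\nu(f)$ and $s\to P(\phi)$.

(b) Let $\nu(Z)=1$ and $t\lambda<h<h_\nu(f)$. Take $\delta$ as in the lemma, and so small that $\omega=\omega_u(\delta)$ satisfies $\omega<\lambda$ and $t\lambda+|t|\omega<h$. If $Z$ is $(-su,\delta)$-null, the lemma gives $h\leq s\lambda+|s|\omega$. The right side increases with $s$, so $s>t$. Thus $\dim_uZ\geq t$ for every $t<h_\nu(f)/\lambda$.
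\end{proof}

We now prove the theorem. Since $t_0=\SSS(\alpha)$, the function $R_\alpha$ is positive on the half-plane $t<t_0$. Since $t_0=T_\alpha(q_0)$, it takes non-positive values in every neighbourhood of $(q_0,t_0)$. It is continuous at that point, so $R_\alpha(q_0,t_0)=0$.

Let $\mu$ be any equilibrium state for $q_0g-t_0u$. By Corollary~\ref{cor:lower}(a), the affine function $(q,t)\mapsto h_\mu(f)+q\int g\,d\mu-t\int u\,d\mu$ lies below $R_\alpha$, and the two agree at $(q_0,t_0)$. Therefore
\begin{equation}\label{eqn:grad}
\nabla R_\alpha(q_0,t_0)=\left(\int g\,d\mu,\ -\int u\,d\mu\right).
\end{equation}
For every $a\in\RR$ the direction $(a,-1)$ points into the half-plane where $R_\alpha>0$, so $a\int g\,d\mu+\int u\,d\mu\geq0$. This forces $\int g\,d\mu=0$, and the equation $R_\alpha(q_0,t_0)=0$ becomes $h_\mu(f)=t_0\int u\,d\mu$.

Suppose that $\nu$ is ergodic. We have just seen that $\int\ph\,d\nu=\alpha\int\psi\,d\nu$, and the integrals of $\psi$ and $u$ are positive, so Birkhoff's theorem gives $\nu(\hat K_\alpha)=1$. By Corollary~\ref{cor:lower}(b) and Theorem~\ref{thm:upper},
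\[
t_0=\frac{h_\nu(f)}{\int u\,d\nu}\leq\dim_u\nu\leq\dim_u\hat K_\alpha\leq t_0.
\]
Thus $\nu$ is a full measure and $\hat\FFF(\alpha)=\SSS(\alpha)$.

If $\nu$ is not ergodic, let $\nu=\int\mu\,d\tau(\mu)$ be its ergodic decomposition, for which $h_\nu(f)=\int h_\mu(f)\,d\tau(\mu)$ \cite[Theorem~8.4]{Wal82}. By Corollary~\ref{cor:lower}(a), $\tau$-almost every $\mu$ is an equilibrium state, and then $\int u\,d\mu=\int u\,d\nu>0$ by~\eqref{eqn:grad}. Those with $\int\psi\,d\mu>0$ form a set of positive $\tau$-measure, and the ergodic case applies to each of them. \qed

\subsection{Proof of Theorem~\ref{thm:cvp}}

Here we use two more classical facts: $\mu\mapsto h_\mu(f)$ is affine, and $P(\phi)=\sup_{\mu\in\Mf(X)}(h_\mu(f)+\int\phi\,d\mu)$. See~\cite[Theorems~8.1 and~9.10]{Wal82}, and see~\cite{PP84} and~\cite[Proposition~5.2]{Cli11} for the agreement of $P$ with the classical pressure.

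Fix $t$, and for $a$ in the interval $\KKK(\alpha)$ put
\[
G(a)=\sup\left\{h_\mu(f)-t\int u\,d\mu\ \Big|\ \mu\in\Mf(X),\ \int g\,d\mu=a\right\}.
\]
This function is finite and concave, so it has a supporting line at the interior point $0$. Now $R_\alpha(q,t)=\sup_a(G(a)+qa)\geq G(0)$, with equality when $-q$ is the slope of that line. Writing $\NNN=\{\mu\in\Mf(X)\mid\int g\,d\mu=0\}$, we conclude that
\begin{equation}\label{eqn:dual}
R_\alpha(q,t)\leq0\text{ for some }q
\iff h_\mu(f)\leq t\int u\,d\mu\text{ for all }\mu\in\NNN.
\end{equation}

Next, as observed in~\cite[Proposition~2.1]{Cli14}, every invariant $\mu$ has $\int u\,d\mu\geq0$. Otherwise Birkhoff's theorem gives a point $y$ with $\frac1nS_nu(y)\to-c<0$. When $\omega_u(\delta)<c$ and $n$ is large, every ball $B(x,n,\delta)$ containing $y$ then has $S_nu(x)<0$, contrary to \PP.

If all these integrals vanish, then $R_\alpha$ does not depend on $t$. In this case $T_\alpha$ takes only the values $\pm\infty$, and so attains its infimum.

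Otherwise, take an invariant measure giving $u$ positive integral. Mixing it, if necessary, with one for which the integral of $g$ has the opposite sign, we obtain $\mu_0\in\Mfa(X)$. For $\mu\in\NNN$ and $0<\eps<1$ we have $(1-\eps)\mu+\eps\mu_0\in\Mfa(X)$. Letting $\eps\to0$ and using affinity, we may replace $\NNN$ by $\Mfa(X)$ in~\eqref{eqn:dual}. The right side of~\eqref{eqn:dual} then says that $t\geq\sigma$, where $\sigma\in[0,\infty]$ is the supremum in~\eqref{eqn:cvp}. Hence $\SSS(\alpha)=\sigma$. If $\sigma<\infty$, then~\eqref{eqn:dual} with $t=\sigma$ provides a $q$ with $T_\alpha(q)=\sigma$. If $\sigma=\infty$, every $q$ has this property. \qed

\end{document}
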